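\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\by}{\mathbf{y}}

\title{On the Expansion of Random Geometric Complexes\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random geometric $k$-complex has $n$ independent uniform points of $\Sph^{d-1}$ as vertices, and its $k$-faces are the sets of $k+1$ points with pairwise inner products at least $\tau$. Liu, Mohanty, Schramm and Yang showed that for $k=2$ this model gives spectral high-dimensional expanders of degree $n^\epsilon$, and they left open the case $k>2$. We resolve it. For every $k$ and $\epsilon$ there are parameters giving average degree at most $n^\epsilon$ for which the following hold with high probability.

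1) After an $\epsilon$ fraction of the edges, the shortest ones, is deleted, the link of every face with $j<k$ vertices has second eigenvalue $\tau/(1+j\tau)+o(1)$. For $j=k-1$ this is below the trickling-down threshold $1/k$. 2) For $k\ge3$ the deletion is necessary: without it, some such link has second eigenvalue at least $0.49$. 3) The pruned complex is a coboundary expander in every degree and over every abelian group. 4) The pruned and the original complex both have Gromov's topological overlap property. The last two statements are new also for $k=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

High-dimensional expanders are simplicial complexes that generalize expander graphs. They have become basic tools in property testing, coding theory and the analysis of Markov chains. Almost every sparse regular graph is an expander, but sparse high-dimensional expanders are hard to come by. The main known families are built from: 1) \emph{groups and buildings} \cite{LSV05,EK16,KO18}; 2) \emph{linear algebra over finite fields} \cite{Gol23,HR26}. Coboundary expanders of bounded degree in every dimension were constructed only very recently \cite{OAI26}. It is a well-known problem to find natural random models of sparse high-dimensional expanders \cite{Lub18}. Liu, Mohanty, Schramm and Yang \cite{LMSY23} discovered that random points on a sphere give such a model in dimension two.

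\begin{definition}[Random Geometric Complexes]
Let $V_1,\dots,V_n$ be independent and uniform on $\Sph^{d-1}$, let $\tau\in(0,1)$, and let $w\in(0,\infty]$. The graph $G_w$ on $[n]$ joins $a$ and $b$ when
$$\tau\le \ip{V_a}{V_b}<\tau+w/d.$$
The complex $X_w$ consists of the $(k+1)$-cliques of $G_w$ and all their subsets.
\end{definition}

The complex $X_\infty$ is the model of \cite{LMSY23}. For a large constant $w$, the complex $X_w$ is obtained from it by deleting a small fraction of the edges, namely the shortest ones. We study two kinds of expansion in these complexes.

\paragraph{1. Spectral expansion.} The link of a face with $k-1$ vertices is a graph, which we call a \emph{top link}. Suppose that all top links have second eigenvalue bounded below $1/k$ by a constant margin, and that the other links are connected. Oppenheim's trickling-down theorem \cite{Opp18} then gives a spectral gap in every link and in the underlying graph. The main theorem of \cite{LMSY23} is that $X_\infty$ meets this condition for $k=2$, with $d=\Theta(\log n)$ and average degree $n^\epsilon$. Among their open questions, the authors suggest that the same model should give expanders of dimension $k>2$, and they ask for an approach that avoids repeating their analysis on intersections of $k-1$ caps.

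We show that $X_\infty$ in fact fails the condition for every $k\ge3$ in the sparse range, while $X_w$ satisfies it for every $k$ and every finite $w$. We also find the second eigenvalue of every link of $X_w$ up to $o(1)$.

\paragraph{2. Coboundary and topological expansion.} Coboundary expansion \cite{LM06,Gro10} is the analogue of edge expansion. It implies the vanishing of cohomology and, by a theorem of Gromov, the topological overlap property. It is known for Linial--Meshulam complexes \cite{DK12} and for unions of random Steiner systems \cite{LLR19}. Both models have a complete $(k-1)$-skeleton, so each vertex lies in $\Omega(n^{k-1})$ faces. The sparse random model of \cite{FGLNP12} has geometric overlap, but its links are disconnected. To our knowledge, neither coboundary expansion nor topological overlap was known for sparse random geometric complexes in any dimension $k\ge2$. We prove both with vertex degree $n^\epsilon$.

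The structured constructions cited above have smaller degree than ours. What is new here is that all of these properties already arise from independent points on a sphere.

\subsection{Organization of Paper}
Section~\ref{sec:challenges} explains why the standard approaches do not apply, Section~\ref{sec:ideas} outlines ours, and Section~\ref{sec:results} states the results. Section~\ref{sec:main} proves the two main theorems. It relies on definitions and probabilistic lemmas collected in Section~\ref{sec:prelim}, whose proofs are independent of the rest of the paper. Section~\ref{sec:overlap} compares $X_w$ with $X_\infty$ and deduces topological overlap. Section~\ref{sec:negative} shows that short edges must be deleted.

\subsection{Challenges in Higher Dimensions}
\label{sec:challenges}

\paragraph{Approach 0: Intersecting Caps.} As observed in \cite{LMSY23}, the link of a vertex resembles a random geometric graph with threshold $\tau/(1+\tau)$. Iterating predicts the eigenvalue $\tau/(1+j\tau)$ for a face with $j$ vertices. This prediction assumes that the face is a regular simplex with inner products close to $\tau$. When $d=\Theta(\log n)$, some faces of $X_\infty$ are tight clusters instead, and the link of a cluster behaves like the link of a single vertex.

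\paragraph{Approach 1: Local-to-Global Theorems.} The Evra--Kaufman theorem \cite{EK16} derives topological overlap from properties of links, but it needs very small eigenvalues. In the sparse range the graph $G_w$ has second eigenvalue close to $1$.

\paragraph{Approach 2: Averaging Cones.} Gromov's method \cite{Gro10,LMM16} contracts each face to a base point through a bounded number of faces, and averages this contraction over a transitive symmetry group. A random complex has no such symmetry. Moreover, the obvious contraction of a sphere shrinks simplices, and shrunken simplices form an exponentially small fraction of all faces. Passing through them would lose a factor $e^{\Omega(d)}$.

\subsection{Main Ideas}
\label{sec:ideas}

\paragraph{1. Independent Coordinates for Edges.} Define the \emph{slack} of a pair $x,y$ as $d(\ip xy-\tau)$. We expose vectors in Gram--Schmidt order. This goes back to Bartlett \cite{Bar33}, and it was used in \cite{BB24} to attach an independent variable to each edge of a random geometric graph. Here it shows that the slacks inside a clique are asymptotically independent exponential variables. Thus bounding the slacks discards few faces. It also follows that a random walk on a link forgets the slacks in one step, so that only a walk on a lower-dimensional sphere remains.

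\paragraph{2. Contracting Centres.} Write a point as $c+\xi$, where the centre has $|c|^2=\tau$ and the noise has $|\xi|^2=1-\tau$. Two points with the same centre and orthogonal noises have inner product exactly $\tau$. We contract only the centres, along a fine grid. Small correlations between neighbouring noises then restore every grid edge to inner product $\tau$. As a result, the whole contraction uses simplices of typical shape.

\paragraph{3. Cones That Are Allowed to Fail.} We embed this grid in the sample at random, one point at a time. Since there are exponentially many faces, the embedding may fail for some of them. We show that failure remains unlikely after conditioning on any one face that the embedding uses. Failures therefore cost only $o(1)\|f\|$ for a cochain $f$, and this error can be absorbed however small $f$ is.

\subsection{Results}
\label{sec:results}
Throughout, $k\ge2$, $\tau\in(0,1)$ and $w\in(0,\infty)$ are fixed, $d\to\infty$, and $n=n(d)$. Implied constants may depend on $k,\tau,w$, and all estimates are uniform over faces. For $j\ge0$ set
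$$
\tau_j=\frac{\tau}{1+j\tau},\qquad
\theta_j=\frac{(1-\tau)(1+j\tau)}{1+(j-1)\tau},\qquad
p_j=d^{-j/2}\theta_j^{d/2}.
$$
We have $\theta_0=1$ and $\theta_{j+1}=(1-\tau_j^2)\theta_j$, and $1-\tau<\theta_j<2(1-\tau)$ for $j\ge1$. A uniform point is adjacent to all vertices of a given $j$-clique of $G_w$ with probability $\Theta(p_j)$. We use two assumptions:
\begin{align}
&np_k/\log n\to\infty,\tag{A}\label{A}\\
&n\ge\Big(\frac{2k+4}{1-\tau}\Big)^{d/2}.\tag{B}\label{B}
\end{align}
Assumption \eqref{A} says that degrees in top links are much larger than $\log n$. Assumption \eqref{B} implies \eqref{A}.

\subsubsection{Main Result: Spectral and Coboundary Expansion}
Write $\lambda(\sigma)$ for the second largest absolute eigenvalue of the random walk on the link of $\sigma$, and $h^i$ for the coboundary expansion in degree $i$. Both are defined in Section~\ref{sec:notation}.

\begin{theorem}
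\label{thm:spectral}
Assume \eqref{A}. With high probability, for every $0\le j\le k-1$ and every face $\sigma$ of $X_w$ with $j$ vertices,
$$\lambda(\sigma)=\frac{\tau}{1+j\tau}+o(1).$$
\end{theorem}

Note that $\tau_{k-1}<1/k$. Since $\tau_{j+1}/(1-\tau_{j+1})=\tau_j$, the trickling-down bound is asymptotically attained at every level.

\begin{theorem}
\label{thm:coboundary}
Assume \eqref{B}. There is $c=c(k,\tau,w)>0$ such that, with high probability, $h^i(X_w;A)\ge c$ for all $0\le i\le k-1$ and all abelian groups $A$.
\end{theorem}

\begin{corollary}
\label{cor:sparse}
For every $k\ge2$ and $\epsilon>0$ there are $\tau$, $w$ and $d=\Theta(\log n)$ satisfying \eqref{B} such that, with high probability:
\begin{enumerate}
\item every vertex lies in at most $n^\epsilon$ faces of $X_w$, and $X_\infty$ has at most $n^{1+\epsilon}$ faces;
\item $X_w$ contains at least a $1-\epsilon$ fraction of the edges and of the $k$-faces of $X_\infty$.
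\end{enumerate}
Any $\tau$ sufficiently close to $1$ may be used.
\end{corollary}

\subsubsection{Application: Topological Overlap}
\begin{theorem}
\label{thm:overlap}
Assume \eqref{B}. There is $c=c(k,\tau,w)>0$ such that, with high probability, the following holds for $X\in\{X_w,X_\infty\}$. For every continuous map $X\to\mathbb R^k$, some point lies in the images of at least a $c$ fraction of the $k$-faces of $X$.
\end{theorem}

\subsubsection{The Necessity of Deleting Short Edges}
\begin{proposition}
\label{prop:negative}
Let $k\ge3$ and $\tau>1-200^{-k}$, and assume \eqref{A}. With high probability, $X_\infty$ has a face $\sigma$ with $k-1$ vertices and $\lambda(\sigma)\ge0.49$.
\end{proposition}

Values of $\tau$ near $1$ are the relevant ones. Under \eqref{A} the degree $np_1$ is at least $p_1/p_2$, and this is a small power of $1/p_1$ only when $\tau$ is close to $1$.

\section{Proving Expansion}
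\label{sec:main}
In this section $X=X_w$, and we identify each vertex with its vector.

\subsection{The Spectra of Links: Proof of Theorem~\ref{thm:spectral}}
Fix $j\le k-1$ vertices, and condition on their vectors forming a clique $\sigma$ of $G_w$. Let $G_\sigma$ be the unweighted graph induced on their common neighbours. Given the number $m$ of these neighbours, they are independent samples from the uniform measure $\nu$ on the set of points adjacent to all of $\sigma$.

\paragraph{Step 1: Coordinates on the Link.} A point $x$ in this set has a slack vector $s\in[0,w)^j$ with respect to $\sigma$. This determines its projection $P_s$ on the span of $\sigma$. Write
$$x=P_s+\sqrt{1-|P_s|^2}\,\omega,\qquad \omega\in\Sph^{D-1},\quad D=d-j.$$
By Fact~\ref{fact:density}, under $\nu$ the direction $\omega$ is uniform and independent of $s$. All inner products within $\sigma$, and between $\sigma$ and $x$, equal $\tau+O(1/d)$. Hence $\ip{P_s}{P_{s'}}=1-\theta_j+O(1/d)$ for all $s,s'$. It follows that $x$ and $x'$ are adjacent exactly when $\ip\omega{\omega'}$ lies in an interval $J(s,s')$, all of whose points equal
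\begin{equation}
\label{eq:angle}
1-\frac{1-\tau}{\theta_j}+O(1/d)=\tau_j+O(1/d).
\end{equation}
Let $q(s,s')$ be the probability of this event given $s,s'$, and let $q(s)$ be its average over $s'$. Fact~\ref{fact:density} gives $q(s)=\Theta(p_{j+1}/p_j)$.

\paragraph{Step 2: The Continuous Operator.} Let $M$ be the operator on $L^2(\nu)$ with kernel
$$\mathbf 1[x\text{ is adjacent to }x']\big/\sqrt{q(s)q(s')}.$$
We use the Funk--Hecke formula \cite[Chapter 2]{AH12}. On functions whose dependence on $\omega$ is a spherical harmonic of degree $\ell$, the operator $M$ acts in the variable $s$ through the kernel
$$
M_\ell(s,s')=\frac{q(s,s')}{\sqrt{q(s)q(s')}}\;
\E\big[Q_\ell(\ip\omega{\omega'})\,\big|\,\ip\omega{\omega'}\in J(s,s')\big].
$$
Here $Q_\ell$ is the Gegenbauer polynomial normalized by $Q_\ell(1)=1$.

The kernel $M_0$ is the symmetrization of a reversible Markov kernel, so $\|M_0\|=1$. Apply Lemma~\ref{lem:slack} to $\sigma$ and two new points. It shows that $q(s,s')$, and hence $M_0(s,s')$, is a function of $s$ times the same function of $s'$, up to a uniform factor $1+o(1)$. As these kernels are nonnegative, $M_0$ is within $o(1)$ of a rank-one operator in norm.

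For $\ell\ge1$ we use Laplace's formula $Q_\ell(t)=\E(t+\mathrm i\sqrt{1-t^2}\,U)^\ell$, where $U$ is a coordinate of a uniform point of $\Sph^{D-2}$ \cite[Chapter 2]{AH12}. The base has modulus at most $1$, so
$$|Q_\ell(t)|\le \E\sqrt{t^2+(1-t^2)U^2}\le\sqrt{t^2+1/(D-1)}.$$
By \eqref{eq:angle}, $|M_\ell|\le(\tau_j+o(1))M_0$ pointwise, uniformly in $\ell\ge1$. Therefore the second singular value of $M$ is at most $\tau_j+o(1)$.

\paragraph{Step 3: Sampling.} With probability $1-n^{-\omega(1)}$ we have $m=\Theta(np_j)$. Then $m\min_s q(s)=\Theta(np_{j+1})$, which is much larger than $\log n$ by \eqref{A}. Apply Lemma~\ref{lem:restriction} and take a union bound over the choices of $\sigma$. With high probability, for every $j\le k-1$ and every $j$-clique $\sigma$, the random walk on $G_\sigma$ has second absolute eigenvalue at most $\tau_j+o(1)$. In particular, every $G_\sigma$ is connected.

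\paragraph{Step 4: Trickling Down.} By Corollary~\ref{cor:uniform}, $G_\sigma$ is the underlying graph of the link of $\sigma$. For $j=k-1$ the link is unweighted, so $\lambda(\sigma)\le\tau_{k-1}+o(1)$. Theorem~\ref{thm:trickle} and the identity $\tau_{j+1}/(1-\tau_{j+1})=\tau_j$ now give $\lambda(\sigma)\le\tau_j+o(1)$ for all $j$, by downward induction.

\paragraph{Step 5: The Lower Bound.} Let $(x,y)$ be a stationary step of the weighted walk on the link of $\sigma$. Testing against the coordinates of $\omega$ gives
\begin{equation}
\label{eq:test}
\E\ip{\omega_x}{\omega_y}-|\E\omega_x|^2\le\lambda(\sigma)\big(1-|\E\omega_x|^2\big).
\end{equation}
The first term is $\tau_j+o(1)$ by \eqref{eq:angle}. Since $j<k$, we have $m\ge e^{\Omega(d)}\log n$. Theorem~\ref{thm:oliveira}, applied to the vectors $\sqrt D\,\omega_x$, gives $\frac1m\sum_x\omega_x\omega_x^T\preceq\frac2D I$ with probability $1-n^{-\omega(1)}$. The stationary measure is within a constant factor of uniform by Corollary~\ref{cor:uniform}. Hence $\ip{u}{\E\omega_x}^2\le\E\ip u{\omega_x}^2=O(1/d)$ for every unit vector $u$. Thus $\lambda(\sigma)\ge\tau_j-o(1)$ for all $\sigma$. \qed

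\subsection{Coboundary Expansion: Proof of Theorem~\ref{thm:coboundary}}

\paragraph{Step 1: The Template.} Let $L$ be a large constant, chosen in Step 2. For a set $\sigma$ with at most $k$ elements, consider the grid $\{0,\dots,L\}^\sigma$. The \emph{predecessors} of a grid point $\alpha$ are the points $\alpha-\mathbf 1_S$ with $\emptyset\ne S\subseteq\supp\alpha$. Let $T(\sigma)$ be the clique complex of the following graph on $\sigma\sqcup\{0,\dots,L\}^\sigma$:
\begin{enumerate}
\item any two elements of $\sigma$ are adjacent;
\item each grid point is adjacent to its predecessors;
\item $a\in\sigma$ is adjacent to the grid points with $\alpha_a=L$.
\end{enumerate}
If $\rho\subseteq\sigma$, then $T(\rho)\subseteq T(\sigma)$ by padding grid points with zeros. The complex $T(\emptyset)$ is the single grid point $\mathbf 0$.

\begin{lemma}
\label{lem:contractible}
$T(\sigma)$ is contractible.
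\end{lemma}
\begin{proof}
For $S\subseteq\sigma$, let $T(\sigma,S)$ be the subcomplex induced on $S$ and the grid. We use induction on $|S|$, for all $\sigma$ at once. The complex $T(\sigma,\emptyset)$ is the Freudenthal triangulation of a cube. For $a\in S$, the complex $T(\sigma,S)$ is obtained from $T(\sigma,S\setminus a)$ by attaching a cone over the link of $a$. That link is isomorphic to $T(\sigma\setminus a,S\setminus a)$. Both of these complexes are contractible by induction, so $T(\sigma,S)$ is too.
\end{proof}

Let $T$ be the union of the $T(\sigma)$ over all faces $\sigma$ of $X$ with at most $k$ vertices. We choose integer chains $K(\sigma)$ of dimension $|\sigma|$ in $T(\sigma)$ such that $K(\emptyset)=\mathbf 0$ and
\begin{equation}
\label{eq:homotopy}
\partial K(\sigma)=\sigma-K(\partial\sigma).
\end{equation}
This is possible by induction on $|\sigma|$. The right side is a reduced cycle in $T(\sigma)$, so it is a boundary by Lemma~\ref{lem:contractible}.

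\paragraph{Step 2: A Geometric Model of the Template.} We now represent $T(\sigma)$ by unit vectors in an abstract Euclidean space, so that every edge has inner product exactly $\tau$. Take unit vectors $x_a$, $a\in\sigma$, with pairwise inner products $\tau$. Take a further unit vector $x_*$ orthogonal to all of them. We call these the \emph{base vectors}. Their Gram matrix is at least $(1-\tau)I$.

For $t\in[0,1]^\sigma$ put
$$
\gamma_a(t)=\frac{\tau t_a}{1-\tau+\tau|t|_1},\qquad v(t)=\sum_{a\in\sigma}\gamma_a(t)x_a .
$$
Then
$$\ip{v(t)}{x_a}=\tau\cdot\frac{(1-\tau)t_a+\tau|t|_1}{1-\tau+\tau|t|_1}\le\tau,$$
with equality when $t_a=1$. Consequently $|v(t)|^2\le\tau\sum_a\gamma_a(t)<\tau$, and we may define the \emph{centre}
$$c(t)=v(t)+\sqrt{\tau-|v(t)|^2}\;x_*.$$
It has squared norm $\tau$, and its coefficients in the base vectors lie in $[0,1]$. Write $c_\alpha=c(\alpha/L)$, and let $\varepsilon_0=4^{-k}/40$. By uniform continuity we can fix $L$ such that
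$$
E_{\alpha\alpha'}:=\frac{|c_\alpha-c_{\alpha'}|^2}{2(1-\tau)}\le\varepsilon_0
\qquad\text{whenever $\alpha'$ is a predecessor of $\alpha$.}
$$

Next take orthonormal vectors $e_\alpha$, orthogonal to the base vectors. In increasing order of $|\alpha|_1$, define unit vectors
\begin{equation}
\label{eq:noise}
u_\alpha=\sum_{\alpha'\text{ predecessor of }\alpha}b_{\alpha\alpha'}u_{\alpha'}+r_\alpha e_\alpha,\qquad r_\alpha>0,
\end{equation}
by requiring $\ip{u_\alpha}{u_{\alpha'}}=E_{\alpha\alpha'}$ for all predecessors $\alpha'$.

We check by induction that this is possible, and that the vectors $u_\alpha$ constructed so far have Gram matrix at least $\frac12I$. A point has fewer than $2^k$ predecessors. By the induction hypothesis, the linear system for $(b_{\alpha\alpha'})_{\alpha'}$ has a unique solution, of Euclidean norm at most $2^{k/2+1}\varepsilon_0$. The sum in \eqref{eq:noise} then has squared norm at most $2^{k+1}\varepsilon_0^2\le0.01$, so $r_\alpha^2\ge0.99$. The matrix $B=(b_{\alpha\alpha'})$ has fewer than $2^k$ nonzero entries in each row and column. Hence $\|B\|\le2^{3k/2+1}\varepsilon_0\le1/20$. The Gram matrix equals $(I-B)^{-1}\operatorname{diag}(r_\alpha^2)(I-B)^{-T}$, which is at least $(0.99/1.05^2)I\succeq\frac12I$.

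Finally set
$$z_\alpha=c_\alpha+\sqrt{1-\tau}\,u_\alpha .$$
The base vectors and the $z_\alpha$ form the \emph{model} of $\sigma$. They are linearly independent unit vectors. The construction is symmetric in the elements of $\sigma$, and the model of $\rho\subseteq\sigma$ is the corresponding part of the model of $\sigma$.

\begin{lemma}
\label{lem:model}
The model has the following properties.
\begin{enumerate}
\item Adjacent vertices of $T(\sigma)$ have inner product $\tau$.
\item Each $z_\alpha$ has squared distance at least $(1-\tau)/2$ from the span of all other model vectors.
\item Each base vector has squared distance at least $(1-\tau)/(2k+3)$ from the span of the other base vectors and any $k+1$ or fewer of the $z_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $\alpha_a=L$, then $\ip{z_\alpha}{x_a}=\ip{v(\alpha/L)}{x_a}=\tau$. If $\alpha'$ is a predecessor of $\alpha$, then $\ip{z_\alpha}{z_{\alpha'}}=\ip{c_\alpha}{c_{\alpha'}}+\frac12|c_\alpha-c_{\alpha'}|^2=\tau$.

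2. Project onto the span of the $u_\alpha$, whose Gram matrix is at least $\frac12I$.

3. Subtract from a base vector $x$ a combination of the other base vectors and a combination $\sum\zeta_\alpha z_\alpha$ with at most $k+1$ terms. Expand the result in the base vectors and the $u_\alpha$. The coefficient of $x$ is $1-s$ for some $s$ with $|s|\le|\zeta|_1\le\sqrt{k+1}\,|\zeta|_2$. The squared norm of the result is therefore at least
$$
(1-\tau)(1-s)^2+\frac{1-\tau}2|\zeta|_2^2\ge(1-\tau)\Big((1-s)^2+\frac{s^2}{2k+2}\Big)\ge\frac{1-\tau}{2k+3}.\qedhere
$$
\end{proof}

\paragraph{Step 3: A Random Embedding.} From now on, fix a sample $V_1,\dots,V_n$ that satisfies Lemma~\ref{lem:extension} for tuples up to the size of the largest model. All probabilities below refer to the following auxiliary choices. We use the intervals and boxes defined in Section~\ref{sec:extensions}.

Choose one uniform vertex $\psi(*)$, and put $\psi(a)=a$ for each vertex $a$ of $X$. Process the grid points of $T$ in increasing order of $|\alpha|_1$. The \emph{parents} of $\alpha$ are $*$, the elements of $\supp\alpha$, and the predecessors of $\alpha$. Consider the vertices whose inner product with the image of each parent lies in the same interval as the corresponding inner product in the model. Choose $\psi(\alpha)$ uniformly among them, using fresh randomness. If there is no such vertex, or if the image of a parent is undefined, leave $\psi(\alpha)$ undefined.

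The \emph{configuration} of an ordered face $\sigma$ is the tuple of images of $*$ and of the vertices of $T(\sigma)$. If all of them are defined, the \emph{cell} of the configuration is the product of the intervals containing its pairwise inner products.

Fix a small constant $\kappa>0$ such that the following holds for every matrix within $\kappa$, entrywise, of a model Gram matrix. The matrix is positive definite, and the squared distances in parts 2 and 3 of Lemma~\ref{lem:model}, computed from it, exceed $(1-\tau)/(2k+4)$. Such a $\kappa$ exists by continuity.

Call $\sigma$ \emph{sound} if its configuration is defined and its whole cell lies within $\kappa$ of the model Gram matrix. Call $\sigma$ \emph{tight} if the same holds with $d^{-1/4}$ in place of $\kappa$. Subfaces of a sound face are sound. The interval containing $\tau$ is $[\tau,\tau+w/d)$. So if $\sigma$ is sound, $\psi$ is injective on $T(\sigma)$ and maps its edges to edges of $G_w$. By Corollary~\ref{cor:uniform}, it then maps simplices with at most $k+1$ vertices to faces of $X$.

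\paragraph{Step 4: The Embedding Rarely Fails.}

\begin{lemma}
\label{lem:failure}
\begin{enumerate}
\item Every face with at most $k$ vertices is tight with probability $1-o(1)$.
\item Let $\rho$ be a face with at most $k-1$ vertices, and condition on any tight configuration of $\rho$. Let $a$ be a common neighbour of $\rho$, drawn independently of $\psi$ from a law within a constant factor of uniform. Then $\rho\cup\{a\}$ is sound with probability $1-o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, start with the vertices of $\sigma$. Reveal $\psi(*)$, which has no parents, and then the grid points in increasing order. For part 2, start with the configuration of $\rho$. Reveal $a$, whose parents we take to be the vertices of $\rho$, and then the remaining grid points in increasing order.

At every step, the new model vector is a combination of its parents plus a vector orthogonal to all model vectors revealed so far. For $z_\alpha$ this follows from \eqref{eq:noise}, because the centres of $\alpha$ and of its predecessors lie in the span of $x_*$ and the $x_b$ with $b\in\supp\alpha$. For $x_a$ in part 2, it holds because the component of $x_a$ orthogonal to $\rho$ is also orthogonal to $x_*$ and to every $u_\alpha$. In all cases the orthogonal part has squared norm at least $(1-\tau)/2$.

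Let $\by$ be the tuple revealed so far. Suppose that its Gram matrix is within $\varepsilon$ of the model, where $d^{-1/3}\le\varepsilon=o(1)$. We claim that after the next step the Gram matrix is within $O(\varepsilon)$ of the model with probability $1-o(1)$.

The next point is chosen from a box with respect to its parents. Let $\mu$ be the measure of this box. First let $V$ be a uniform point of the sphere conditioned on the box. By Fact~\ref{fact:density}, $V$ is the sum of a combination of the parents and a vector of uniform direction orthogonal to them. The coefficients of the combination are within $O(\varepsilon)$ of their model values. By Chebyshev's inequality, with probability $1-o(1)$ the orthogonal part has inner product at most $d^{-1/3}$ in absolute value with every member of $\by$. This proves the claim for $V$.

To pass to the sample, split the box into $d^{O(1)}$ boxes with respect to all of $\by$. For a large constant $C$, those containing a value farther than $C\varepsilon$ from the model have total measure $o(\mu)$. By \eqref{eq:upper}, they contain at most $o(n\mu)+d^{O(1)}\log n$ vertices. By Corollary~\ref{cor:room}, this is an $o(1)$ fraction of the vertices in the original box. The claim follows.

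There are boundedly many steps. The final error is $O(d^{-1/3})$ in part 1 and $O(d^{-1/4})$ in part 2, and cells have diameter $O(1/d)$.
\end{proof}

\paragraph{Step 5: The Embedding Uses All Faces Evenly.} Let $\pi_i$ be the measure on $i$-faces defined in Section~\ref{sec:notation}.

\begin{lemma}
\label{lem:congestion}
Let $-1\le i\le k-1$, and let $\sigma\sim\pi_i$ be uniformly ordered and independent of $\psi$. Fix a simplex $\phi$ of the template on $i+1$ elements, of dimension $\ell\le k$. Condition on the configuration of $\sigma$ having a given sound cell $\mathcal C$. Then the law of $\psi(\phi)$ is at most $O(1)\pi_\ell$, uniformly in $\mathcal C$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal C$ has positive probability. A given tuple of vertices with cell $\mathcal C$ is then the configuration with probability
$$
\frac{\pi_i(\sigma)}{(i+1)!}\cdot\frac1n\cdot\prod_\alpha\frac1{N_\alpha},
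$$
where $N_\alpha$ is the number of candidates for $\psi(\alpha)$. By Corollaries~\ref{cor:uniform} and~\ref{cor:room}, each factor is determined by $\mathcal C$ up to a constant factor. So the conditional law of the configuration is within a constant factor of uniform on the tuples with cell $\mathcal C$.

Now fix an ordered $\ell$-face $F$ of $X$, and count the tuples with cell $\mathcal C$ that have $F$ in the positions $\phi$. Every $F$ is consistent with $\mathcal C$, because $\mathcal C$ assigns the interval $[\tau,\tau+w/d)$ to each pair in $\phi$. Fill the other positions one at a time, first those of the base vectors and then those of the grid points. By parts 3 and 2 of Lemma~\ref{lem:model} and the choice of $\kappa$, Corollary~\ref{cor:room} applies at every step. The number of choices at each step is thus determined by $\mathcal C$ up to a constant factor, and does not otherwise depend on $F$. Hence $\psi(\phi)$ is within a constant factor of uniform on the $\ell$-faces. So is $\pi_\ell$.
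\end{proof}

\paragraph{Step 6: Putting It All Together.} Let $0\le i\le k-1$, and let $f$ be an $i$-cochain with values in $A$ that has minimum norm in its coset modulo coboundaries. Define a random $(i-1)$-cochain by
$$
g(\rho)=\begin{cases}f(\psi K(\rho))&\text{if $\rho$ is sound,}\\0&\text{otherwise.}\end{cases}
$$
Take $\sigma\sim\pi_i$, uniformly ordered. By minimality,
$$\|f\|\le\E\|f-\delta g\|=\Prob\big[(f-\delta g)(\sigma)\ne0\big].$$

If $\sigma$ is sound, then \eqref{eq:homotopy} gives $(f-\delta g)(\sigma)=(\delta f)(\psi K(\sigma))$. This is nonzero only if one of the boundedly many $(i+1)$-simplices of $T(\sigma)$ is mapped into the support of $\delta f$. By Lemma~\ref{lem:congestion}, this case contributes $O(\|\delta f\|)$.

If $\sigma$ is not sound and $(f-\delta g)(\sigma)\ne0$, then either $f(\sigma)\ne0$ or $g(\rho)\ne0$ for some facet $\rho$ of $\sigma$. The first alternative contributes $o(1)\|f\|$, by part 1 of Lemma~\ref{lem:failure}.

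For the second alternative, fix the position of the vertex that is removed from $\sigma$ to form $\rho$. Then $\rho\sim\pi_{i-1}$. Lemma~\ref{lem:congestion} shows that $g(\rho)\ne0$ has probability $O(\|f\|)$ conditionally on any sound cell of $\rho$. Tightness depends only on the cell, so part 1 of Lemma~\ref{lem:failure} gives
$$\Prob[g(\rho)\ne0,\ \rho\text{ not tight}]=o(1)\|f\|.$$
The event $g(\rho)\ne0$ is determined by the configuration of $\rho$. Given $\rho$, the removed vertex is within a constant factor of uniform on the common neighbours. So part 2 of Lemma~\ref{lem:failure} gives
$$\Prob[g(\rho)\ne0,\ \rho\text{ tight},\ \sigma\text{ not sound}]=o(1)\|f\|.$$

Altogether $\|f\|\le C\|\delta f\|+o(1)\|f\|$, where neither $C$ nor the $o(1)$ depends on $f$ or $A$. For large $d$ we obtain $\|\delta f\|\ge\|f\|/(2C)$. \qed

\section{Preliminaries}
\label{sec:prelim}

\subsection{Complexes and Expansion}
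\label{sec:notation}
Let $X$ be a finite pure $k$-dimensional complex. An $i$-face has $i+1$ vertices. The measure $\pi_i$ is the law of a uniform $i$-face of a uniform $k$-face. Let $\sigma$ be a face with at most $k-1$ vertices. In the graph of its link, the edge $xy$ has weight equal to the number of $k$-faces containing $\sigma\cup\{x,y\}$. We write $\lambda(\sigma)$ for the second largest absolute value of an eigenvalue of the random walk on this graph.

\begin{theorem}[Trickling Down \cite{Opp18}]
\label{thm:trickle}
Let $\sigma$ have at most $k-2$ vertices and a connected link. If $\lambda(\sigma\cup\{x\})\le t<1$ for every vertex $x$ of that link, then $\lambda(\sigma)\le t/(1-t)$.
\end{theorem}

An $i$-cochain with values in an abelian group $A$ is an alternating function on ordered $i$-faces. Its norm is $\|f\|=\pi_i(\supp f)$, and its coboundary is $\delta f=f\circ\partial$. We use reduced cochains, so the coboundaries in degree $0$ are the constants. The coboundary expansion $h^i(X;A)$ is the largest $h$ such that
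$$\|\delta f\|\ge h\min_g\|f-\delta g\|\qquad\text{for all $i$-cochains }f.$$

\begin{theorem}[Gromov \cite{Gro10}; see \cite{DKW18}]
\label{thm:gromov}
For all $k$ and $h>0$ there are $c,\eta>0$ with the following property. Suppose that $h^i(X;\mathbb F_2)\ge h$ for $0\le i<k$. Suppose also that, for every $i$, the $i$-faces meeting any given face have $\pi_i$-measure at most $\eta$. Then for every continuous map $X\to\mathbb R^k$, some point lies in the images of at least a $c$ fraction of the $k$-faces.
\end{theorem}

\subsection{Gram Matrices}
The following formulas are standard. They come from writing a uniform point in the Gram--Schmidt basis of the earlier vectors.

\begin{fact}
\label{fact:density}
Let $y_1,\dots,y_r$ be linearly independent unit vectors with Gram matrix $H$, where $r=O(1)$. Let $V$ be uniform on $\Sph^{d-1}$, and let $H'$ be the Gram matrix of $y_1,\dots,y_r,V$. The vector $(\ip{y_a}V)_a$ has density
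$$
c_{d,r}(\det H)^{-1/2}\Big(\frac{\det H'}{\det H}\Big)^{(d-r-2)/2}
$$
on $\{H'\succ0\}$, where $c_{d,r}=\Theta(d^{r/2})$. Given this vector, the component of $V$ orthogonal to the $y_a$ has squared norm $\det H'/\det H$ and uniform direction.
\end{fact}

We use three consequences. First, suppose that $H'$ stays in a fixed compact set of positive definite matrices. Then moving its entries by $O(1/d)$ changes the density by only a constant factor.

Second, when several points are added the densities telescope. The joint density of the new inner products is proportional to $(\det H')^{(d-r'-1)/2}$, where $H'$ is the final $r'\times r'$ Gram matrix.

Third, let $\Gamma_r$ be the $r\times r$ matrix with unit diagonal and all other entries $\tau$. Then $\det\Gamma_{j+1}/\det\Gamma_j=\theta_j$, which gives the probability $\Theta(p_j)$ stated in Section~\ref{sec:results}. We also record that the off-diagonal entries of $\Gamma_r^{-1}$ equal $-\beta_r$, where
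$$\beta_r=\frac{\tau}{(1-\tau)(1+(r-1)\tau)}>0.$$

\begin{lemma}[Independence of Slacks]
\label{lem:slack}
Let $0\le r<r'$, and let $P$ be the set of pairs $a<b\le r'$ with $b>r$. Let $\Gamma$ be a fixed positive definite $r'\times r'$ matrix with unit diagonal, such that $\Gamma_{ab}=\tau$ and $\beta_{ab}:=-(\Gamma^{-1})_{ab}>0$ on $P$. Fix unit vectors $y_1,\dots,y_r$ whose Gram matrix is within $O(1/d)$ of the corresponding block of $\Gamma$. Let $y_{r+1},\dots,y_{r'}$ be independent and uniform. On $[0,\infty)^P$, the density of the slacks $s_{ab}=d(\ip{y_a}{y_b}-\tau)$ is proportional to a function $F_d$ such that
$$
F_d(s)=(1+o(1))\,e^{-\sum\beta_{ab}s_{ab}}\ \text{ uniformly on bounded sets},\qquad
F_d(s)\le e^{-\frac12\sum\beta_{ab}s_{ab}}\ \text{ for large }d.
$$
\end{lemma}
\begin{proof}
Write the Gram matrix as $\Gamma+\Delta_0+\Delta_1$, where $\Delta_0$ is supported on the fixed block and $\Delta_1$ has entries $s_{ab}/d$. Where this matrix is positive definite, take
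$$
\log F_d=\frac{d-r'-1}{2}\Big(\log\det(\Gamma+\Delta_0+\Delta_1)-\log\det\Gamma-\tr(\Gamma^{-1}\Delta_0)\Big),
$$
and elsewhere take $F_d=0$. By concavity of $\log\det$, the bracket is at most $\tr(\Gamma^{-1}\Delta_1)=-\frac2d\sum\beta_{ab}s_{ab}$. On bounded sets it equals this value up to $O(d^{-2})$.
\end{proof}

\subsection{Counting Extensions}
\label{sec:extensions}
Partition $\mathbb R$ into the \emph{intervals} $[\tau+aw/d,\tau+(a+1)w/d)$, $a\in\mathbb Z$. A \emph{box} with respect to a tuple $\by$ of vertices is a product $\mathcal B$ of intervals, one for each member of $\by$. A point lies in the box if its vector of inner products with $\by$ belongs to $\mathcal B$. Let $\mu(\by,\mathcal B)$ be the measure of the set of such points, and let $N(\by,\mathcal B)$ be the number of vertices outside $\by$ that lie in the box.

\begin{lemma}
\label{lem:extension}
Assume \eqref{A} and fix $r$. There is a constant $C$ such that, with high probability, every tuple $\by$ of at most $r$ distinct vertices and every box $\mathcal B$ satisfy
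$$|N-n\mu|\le C\big(\sqrt{n\mu\log n}+\log n\big).$$
In particular,
\begin{equation}
\label{eq:upper}
N\le2n\mu+O(\log n).
\end{equation}
\end{lemma}
\begin{proof}
Given $\by$, the count $N$ is binomial with parameters $n-O(1)$ and $\mu$. Apply Bernstein's inequality and take a union bound. There are $O(n^r)$ tuples and $d^{O(1)}\le n$ boxes that meet the range of possible inner products.
\end{proof}

The next two statements hold on this event, with $r\ge k$.

\begin{corollary}
\label{cor:uniform}
Assume \eqref{A}. For $j\le k$, every $j$-clique of $G_w$ has $\Theta(np_j)$ common neighbours. Hence every clique with at most $k+1$ vertices is a face of $X_w$. Each $\pi_i$, and the stationary measure of each link, is within a constant factor of uniform.
\end{corollary}
\begin{proof}
The box of common neighbours has measure $\Theta(p_j)$, and $np_j/\log n\to\infty$. Extending one vertex at a time, every $j$-clique lies in $\Theta(\prod_{a=j}^knp_a)$ cliques of size $k+1$.
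\end{proof}

\begin{corollary}
\label{cor:room}
Assume \eqref{B}. Let $\mathcal K$ be a fixed compact set of positive definite Gram matrices in which the last vector has squared distance greater than $(1-\tau)/(2k+4)$ from the span of the others. Suppose that the Gram matrix of $\by$, extended by any element of $\mathcal B$, lies in $\mathcal K$. Then
$$n\mu\ge e^{\Omega(d)}\log n\qquad\text{and}\qquad N=(1+o(1))n\mu.$$
Moreover, $\mathcal B$ and the intervals containing the inner products of $\by$ determine $N$ up to a constant factor.
\end{corollary}
\begin{proof}
Let $\theta>(1-\tau)/(2k+4)$ be the minimum of the squared distance over $\mathcal K$. Fact~\ref{fact:density} gives $\mu\ge d^{-O(1)}\theta^{d/2}$. Since $n/\log n$ is increasing, \eqref{B} gives the first bound. Lemma~\ref{lem:extension} gives the second. The last assertion is the first consequence of Fact~\ref{fact:density}.
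\end{proof}

\subsection{Random Restrictions}
We use the following form of Rudelson's inequality. It does not depend on the dimension, so it extends to separable Hilbert spaces by finite-rank projection.

\begin{theorem}[{\cite[Lemma 1]{Oli10}}]
\label{thm:oliveira}
Let $Y_1,\dots,Y_m$ be i.i.d.\ vectors with $|Y_1|^2\le b$ and $\|\E Y_1Y_1^T\|\le1$. There is an absolute constant $c>0$ such that for $0<t\le1$,
$$\Prob\Big[\Big\|\frac1m\sum_aY_aY_a^T-\E Y_1Y_1^T\Big\|>t\Big]\le4m^2e^{-cmt^2/b}.$$
\end{theorem}

A restriction theorem for vertex-transitive graphs under a mixing hypothesis appears in \cite{LMSY23}. The version below assumes only a spectral bound. Its proof samples rows and then columns, as in \cite{RV07}.

\begin{lemma}
\label{lem:restriction}
Consider a measurable graph on a standard probability space $(\Omega,\nu)$, in which the neighbourhood of each $x$ has measure $q(x)\ge q$. Suppose that the operator with kernel $M(x,y)=\mathbf 1[x\sim y]/\sqrt{q(x)q(y)}$ has second singular value at most $\lambda\le1$. Let $m\le n$ and $mq/\log n\to\infty$, and fix $\eta\in(0,1)$. With probability $1-n^{-\omega(1)}$, the random walk on the graph induced on $m$ independent samples has second absolute eigenvalue at most $\lambda+9\eta$.
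\end{lemma}
\begin{proof}
Every event asserted below has probability $1-n^{-\omega(1)}$. Let $x_1,\dots,x_m$ be the samples. For a kernel $F$, let $[F]$ be the matrix $(F(x_a,x_b)/m)$ with its diagonal set to zero. By the Chernoff bound, $x_a$ has degree $(1+o(1))mq(x_a)$ for every $a$. So it suffices to bound the second singular value of $[M]$ by $\lambda+8\eta+o(1)$.

We have $\|M\|=1$ and $\|M(x,\cdot)\|_2^2\le1/q$. Let $\varphi_i$ be orthonormal eigenfunctions whose eigenvalues satisfy $|\mu_i|>\eta$. There are finitely many, and we define them pointwise by $\varphi_i=M\varphi_i/\mu_i$. Put
$$M'(x,y)=\sum_i\mu_i\varphi_i(x)\varphi_i(y),\qquad M''=M-M'.$$
By Bessel's inequality, $\sum_i\mu_i^2\varphi_i(x)^2\le1/q$. Hence $\Phi(x)=(\varphi_i(x))_i$ satisfies $|\Phi(x)|^2\le1/(q\eta^2)$. It follows that both $M'$ and $M''$ are bounded by $2/(q\eta^2)=o(m)$.

\emph{The part $M'$.} Theorem~\ref{thm:oliveira} gives $\frac1m\sum_a\Phi(x_a)\Phi(x_a)^T=I+o(1)$ in norm. So the matrix $(M'(x_a,x_b)/m)$ has second singular value at most $\lambda+o(1)$. Its diagonal entries are $o(1)$, so the same bound holds for $[M']$.

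\emph{The part $M''$.} We have $\|M''\|\le\eta$ and $\|M''(x,\cdot)\|_2^2\le1/q$. Let $Z(y)=m^{-1/2}(M''(x_a,y))_a$. Theorem~\ref{thm:oliveira}, applied to the functions $M''(x_a,\cdot)/\eta$, gives
$$\big\|\E_yZ(y)Z(y)^T\big\|=\Big\|\frac1m\sum_aM''(x_a,\cdot)^{\otimes2}\Big\|\le2\eta^2.$$
Call $y$ ordinary if it has at most $2mq(y)$ neighbours among the $x_a$. For such $y$ we have $\frac1m\sum_aM(x_a,y)^2\le2/q$. For every $y$ we have $\frac1m\sum_aM'(x_a,y)^2\le2\sum_i\mu_i^2\varphi_i(y)^2\le2/q$. Thus $|Z(y)|^2\le8/q$ for ordinary $y$.

Take fresh samples $y_1,\dots,y_m$. By the Chernoff bound they are all ordinary. Apply Theorem~\ref{thm:oliveira} to $Z(y_b)\mathbf 1[y_b\text{ ordinary}]/(\sqrt2\eta)$, conditionally on the $x_a$. This shows that the matrix $(M''(x_a,y_b)/m)$ has norm at most $2\eta$.

For a fixed $S\subseteq[m]$, the $S\times S^c$ block of $[M'']$ is distributed as a submatrix of this matrix. By Markov's inequality, the block has norm at most $2\eta$ for all but an $n^{-2}$ fraction of the sets $S$. It has norm at most $n$ for every $S$. Finally, $[M'']$ is four times the average over $S$ of these blocks, padded with zeros. Hence $\|[M'']\|\le8\eta+o(1)$.
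\end{proof}

\section{Topological Overlap}
\label{sec:overlap}
Let $N_r(w)$ be the number of $r$-cliques of $G_w$.

\begin{lemma}
\label{lem:fraction}
Assume \eqref{A}. For $2\le r\le k+1$, the ratio $N_r(w)/N_r(\infty)$ converges in probability to $(1-e^{-\beta_rw})^{\binom r2}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:slack} to $\Gamma_r$ with no fixed vectors. By dominated convergence, for every finite $W$,
$$\frac{\E N_r(W)}{\E N_r(\infty)}\to(1-e^{-\beta_rW})^{\binom r2}.$$
Let $P_j=\prod_{a<j}p_a$. Two $r$-sets sharing $j\ge1$ vertices are both cliques of $G_W$ with probability $O_W(P_r^2/P_j)$. Such pairs contribute $O_W(1/(n^jP_j))=o(1)$ to $\operatorname{Var}N_r(W)/(\E N_r(W))^2$. Hence $N_r(W)/\E N_r(W)\to1$ in probability. Now apply Markov's inequality to $N_r(\infty)-N_r(W)$ and let $W\to\infty$. This gives $N_r(\infty)/\E N_r(\infty)\to1$ in probability, and the lemma follows.
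\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $R=(2k+4)/(1-\tau)$, and take $\tau$ so close to $1$ that $(4k+8)^k\le R^{\epsilon/2}$. Let $d=\lfloor2\log n/\log R\rfloor$, so that \eqref{B} holds and $n=\Theta(R^{d/2})$. For $j\ge1$ we have $\theta_j<2(1-\tau)$, and so $np_j=O((4k+8)^{d/2})$. By Corollary~\ref{cor:uniform}, each vertex lies in $O((4k+8)^{kd/2})=O(n^{\epsilon/2})$ faces of $X_w$. Lemma~\ref{lem:fraction}, with $w$ large, gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
By Corollary~\ref{cor:uniform}, each vertex of $X_w$ has $\pi_0$-measure $O(1/n)$. So the $i$-faces meeting a given face have $\pi_i$-measure $O(1/n)$. Theorems~\ref{thm:coboundary} and~\ref{thm:gromov} give the claim for $X_w$. A continuous map on $X_\infty$ restricts to $X_w$, which contains a constant fraction of the $k$-faces by Lemma~\ref{lem:fraction}. This gives the claim for $X_\infty$.
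\end{proof}

\section{Clustered Faces: Proof of Proposition~\ref{prop:negative}}
\label{sec:negative}
Put $j=k-1\ge2$ and $t=1-(1-\tau)/100$. A \emph{cluster} is a set of vertices whose pairwise inner products lie in $[t,t+1/d)$.

\paragraph{Step 1: Clusters Exist.} Assumption \eqref{A} gives $n\ge(2(1-\tau))^{-d/2}$. The $r\times r$ matrix with unit diagonal and other entries $t$ has determinant at least $(1-t)^{r-1}$. By Fact~\ref{fact:density}, for $1\le r\le j$ the expected number of clusters of size $r$ is at least
$$
d^{-O(1)}\Big(\frac{(1-t)^{r-1}}{(2(1-\tau))^r}\Big)^{d/2}
\ge d^{-O(1)}\Big(\frac{100}{200^r(1-\tau)}\Big)^{d/2}\to\infty.
$$
The variance calculation of Lemma~\ref{lem:fraction} now shows that, with high probability, the number of clusters of size $j$ is $1+o(1)$ times its mean. By Markov's inequality, it suffices to condition on the vectors of one such cluster $\sigma$, and to show that it is a face with $\lambda(\sigma)\ge0.49$ with probability $1-o(1)$.

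\paragraph{Step 2: The Geometry of the Link.} Let $\Gamma$ be the $(j+2)\times(j+2)$ matrix with unit diagonal, entries $t$ among the first $j$ indices, and entries $\tau$ elsewhere. Set
$$a=\frac{\tau}{1+(j-1)t},\qquad b=j\tau a,\qquad \tau'=\frac{\tau-b}{1-b}.$$
Since $b\le\tau^2/t$, we have $1-b\ge t-\tau^2\ge1.98(1-\tau)$. Therefore
$$\tau'=1-\frac{1-\tau}{1-b}\in(0.494,1).$$
The Schur complement of the first block of $\Gamma$ is $(1-b)\left(\begin{smallmatrix}1&\tau'\\\tau'&1\end{smallmatrix}\right)$, so $\Gamma\succ0$. The off-diagonal entries of $\Gamma^{-1}$ in its last two rows are
$$-\frac{a}{(1-b)(1+\tau')}\qquad\text{and}\qquad-\frac{\tau'}{(1-b)(1-\tau'^2)}.$$
Both are negative, so Lemma~\ref{lem:slack} applies to $\sigma$ and two new points.

\paragraph{Step 3: A Slowly Varying Function.} For a common neighbour $x$ of $\sigma$, let $\omega_x$ be the direction of its component orthogonal to $\sigma$. For fixed $W$, let $\mathcal E_W$ be the set of ordered edges $(x,y)$ of the link for which all $2j+1$ new slacks are less than $W$. Each such edge has $\ip{\omega_x}{\omega_y}=\tau'+O_W(1/d)$.

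Consider choosing such an edge one endpoint at a time. By Fact~\ref{fact:density}, the expected numbers of choices are
$$\Theta_W\big(nd^{-j/2}(1-b)^{d/2}\big)\qquad\text{and}\qquad\Theta_W\big(nd^{-(j+1)/2}((1-b)(1-\tau'^2))^{d/2}\big).$$
Both tend to infinity by \eqref{A}, because
$$(1-b)(1-\tau'^2)=(1-\tau)(1+\tau')>(1-\tau)(1+\tau_{k-1})=\theta_k.$$
So the expected number of pairs of edges in $\mathcal E_W$ that share a vertex is $o((\E|\mathcal E_W|)^2)$. This shows that $|\mathcal E_W|$ is concentrated around its mean. In particular $\sigma$ is a face with probability $1-o(1)$. It also shows that
$$\E\Big|\sum_{(x,y)\in\mathcal E_W}\omega_x\Big|^2=o\big((\E|\mathcal E_W|)^2\big).$$
Indeed, the terms belonging to disjoint pairs of vertices are independent, and each has mean zero by reflection in the span of $\sigma$.

By Lemma~\ref{lem:slack}, the expected number of edges of the link outside $\mathcal E_W$ is at most $\epsilon_W\E|\mathcal E_W|$ for large $d$, where $\epsilon_W\to0$ as $W\to\infty$. Let $W$ tend to infinity slowly. With probability $1-o(1)$, a uniform ordered edge $(x,y)$ of the whole link then satisfies
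$$\E\ip{\omega_x}{\omega_y}=\tau'+o(1)\qquad\text{and}\qquad|\E\omega_x|=o(1).$$
Inequality \eqref{eq:test} gives $\lambda(\sigma)\ge\tau'-o(1)\ge0.49$. \qed

\section{Discussion}
Random points on a sphere give spectral, coboundary and topological expanders of every dimension and of degree $n^\epsilon$, once a small fraction of short edges is removed. Several questions remain.

The first is the true threshold for coboundary expansion. Theorem~\ref{thm:spectral} needs only superlogarithmic degrees in the top links, while \eqref{B} makes these degrees a small power of $n$. We do not know whether \eqref{A} suffices for Theorem~\ref{thm:coboundary}.

The second concerns the unpruned complex. We proved that $X_\infty$ has topological overlap and fails the trickling-down condition. We have not determined whether it is a coboundary expander. A proof along our lines would need templates for faces of every shape.

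Finally, the degree is polynomial for every fixed $\tau$, and the spectral gap $1-\tau$ of the underlying graph tends to zero together with the exponent. Our results therefore do not address the separate question in \cite{LMSY23} of obtaining subpolynomial degree by random restriction.

\end{document}
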